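\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\G}{\mathcal G}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2\par\smallskip}

\begin{document}

\title[Emergence and delay of singular traveling waves]{Emergence and delay of singular traveling waves in an epidemiological model with continuous phenotypes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of
\[
u_t=u_{xx}+\mu\Big(\int_\Omega M(y,z)u(t,x,z)dz-u\Big)+u\Big(a(y)-\int_\Omega K(y,z)u(t,x,z)dz\Big),
\]
where $x\in\R$ and $y\in\Omega\subset\R^n$, with compactly supported initial data. This equation has no comparison principle, and its traveling waves can be singular measures in the trait $y$. For every positive competition kernel $K$ we locate the front up to a bounded error. The delay of the front undergoes a phase transition at a critical mutation rate $\mu_0$. If the fitness $a$ has a unique nondegenerate maximum and $n\geq3$, Bramson's coefficient $3/2$ is replaced by $(n+3)/2$ for $\mu<\mu_0$. We prove that continuous data build a Dirac mass in the front if and only if $\mu<\mu_0$, whatever $K$ is. Finally, if $K$ is symmetric or favors the fittest trait, and $\mu$ is below an explicit threshold, all these solutions converge to one and the same singular traveling wave.
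\end{abstract}

\maketitle

\section{Introduction}

This paper is about the large-time behavior of the solutions to
\begin{equation}\label{eq:evol}
u_t=u_{xx}+\mu(M\star u-u)+u(a(y)-K\star u),
\end{equation}
where $t>0$, $x\in\R$, $y$ belongs to a bounded domain $\Omega\subset\R^n$, and $M\star u(y)=\int M(y,z)u(dz)$. We find the position of the front, decide when a Dirac mass forms in it, and prove convergence to a singular traveling wave.

In \eqref{eq:evol}, $u$ is the density of hosts at position $x$ that carry a pathogen of trait $y$. The trait determines the growth rate $a(y)$. It mutates at rate $\mu$ according to the kernel $M$, and $K(y,z)$ measures the competition exerted by $z$ on $y$.

Without traits, \eqref{eq:evol} is the Fisher-KPP equation $u_t=u_{xx}+u(\lambda^2-u)$. Bramson \cite{Bra} proved that its solutions with steep data converge to the slowest traveling wave, located at $2\lambda t-\frac{3}{2\lambda}\ln t+x_\infty$; see \cite{HNRR,NRR} for PDE proofs. The coefficient $3/2$ is very robust. It persists for irreducible cooperative systems coming from branching processes \cite{HRS}. Up to a bounded error, it also persists for the cane toads equation with bounded traits \cite{BHR1} and for spatially nonlocal competition with thin-tailed kernels \cite{BHR2}; see also \cite{Pen}. Other coefficients appear in higher space dimension \cite{Gar}, for slowly decaying data \cite{Bra}, and for reducible systems \cite{Bel,Sta}.

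Less is known when mutations are combined with a general competition between traits, which destroys the comparison principle. Spreading speeds were obtained by Berestycki, Jin and Silvestre \cite{BJS} for diffusive mutations, by Girardin \cite{Gir1} for finitely many traits, and by Abi Rizk, Burie and Ducrot \cite{ABD} for a related epidemic system. Already for finitely many traits, convergence to a wave is singled out in \cite{Gir2} as a difficult open problem.

Integral mutations bring a further phenomenon. If $1/(\sup a-a)$ is integrable and $\mu$ is below a critical rate $\mu_0$, the principal eigenvector of the mutation-selection operator is a singular measure \cite{BB,Cov10,Cov13}. This goes back to Kingman \cite{Kin}. The formation of the singularity has been studied in models without space \cite{DM,BDM,BCL,CG}.

Griette \cite{Gri} constructed a measure-valued traveling wave for \eqref{eq:evol} with speed $c^*=2\sqrt{-\lambda_1}$, where $\lambda_1$ is the principal eigenvalue. He exhibited singular waves when $K$ does not depend on $y$. His paper leaves open whether solutions of the Cauchy problem spread at speed $c^*$, whether singular waves occur for other kernels, and whether the waves are stable. We are not aware of later work on the spreading of solutions to \eqref{eq:evol}.

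Here we show that singular waves do arise from regular data, and that they obey a different law of motion. For every $K$, we give a single formula for the position of the front up to $O(1)$. Suppose for instance that $a$ is smooth with a unique nondegenerate maximum, $n\geq3$ and $\mu<\mu_0$. Then the front is at
\[
c^*t-\frac{n+3}{c^*}\ln t+O(1)
\]
and it develops a Dirac mass. This is the delay of the scalar equation in $\R^{n+1}$ \cite{Gar}, although $\Omega$ is bounded and nothing diffuses in $y$. For three classes of kernels, including symmetric kernels when mutations are rare, we prove convergence to a singular traveling wave.

There are three difficulties. First, there is no Harnack inequality in $y$ and in general no spectral gap. We bound $u$ between two solutions with separated variables, and then play upper and lower bounds against each other. An error $D$ on the position of the front improves itself to $O(\ln D)$, so it is bounded. Second, the Dirac mass is absent at every finite time. We compute its amplitude from a first moment in $x$ of the solution at the best trait. Third, we need a substitute for the comparison principle. We construct a norm on measures in which the distance between two solutions is a subsolution of a scalar linear equation.

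\section{Main results and comments}

\subsection{Function spaces and basic notions}

We write $M^1(\Ob)$ for the space of signed Radon measures on $\Ob$, with the total variation norm $\|\cdot\|$. Integrable functions are identified with measures. Weak convergence is tested against $C(\Ob)$. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\leq f\leq Cg$. We set $x^\pm=\max(\pm x,0)$ and $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$.

\begin{assumption}[Standing assumptions]\label{hyp:gen}
The set $\Omega\subset\R^n$ is a smooth bounded domain containing $0$, and $\mu>0$. The kernels are continuous on $\Ob\times\Ob$, with $0<m_0\leq M\leq m_\infty$, $0<k_0\leq K\leq k_\infty$ and $\int_\Omega M(y,z)dy=1$. The function $a$ is H\"older continuous on $\Ob$ and $a(0)=\sup a$. The number $\lambda_1$ defined below is negative.
\end{assumption}

Let us recall the principal eigenelements \cite{Cov10,Cov13}, \cite[Section 3]{Gri}. Put $h_0=a(0)-a$. For $\varepsilon>0$, and also for $\varepsilon=0$ if $1/h_0\in L^1(\Omega)$, the operator $\Psi\mapsto M\star(\Psi/(h_0+\varepsilon))$ is compact and strongly positive on $C(\Ob)$. Its Krein-Rutman eigenvalue $\gamma(\varepsilon)$ is continuous and decreasing in $\varepsilon$, and lies between $m_0\int(h_0+\varepsilon)^{-1}$ and $m_\infty\int(h_0+\varepsilon)^{-1}$. The \emph{critical mutation rate} is $\mu_0=1/\gamma(0)$ if $1/h_0\in L^1(\Omega)$, and $\mu_0=0$ otherwise.

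If $\mu>\mu_0$ we define $\varepsilon_\mu>0$ by $\mu\gamma(\varepsilon_\mu)=1$. If $\mu\leq\mu_0$ we set $\varepsilon_\mu=0$. Let $\Psi>0$ be the eigenfunction for $\varepsilon=\varepsilon_\mu$, and
\[
\lambda_1=\mu-a(0)-\varepsilon_\mu,\qquad \lambda=\sqrt{-\lambda_1},\qquad c^*=2\lambda,
\]
\[
h=h_0+\varepsilon_\mu,\qquad A\nu=\mu M\star\nu-h\nu,\qquad \G\nu=\frac{\mu M\star\nu}{h}.
\]
The linear part of the reaction term in \eqref{eq:evol} is $A+\lambda^2$. The equation $A\varphi=0$ is solved by
\[
\varphi=\frac{\Psi}{h}\in L^1(\Omega)\quad\text{if }\mu\geq\mu_0,\qquad
\varphi=\sum_{k\geq0}\G^k\delta_0=\delta_0+\varphi_{ac}\quad\text{if }\mu<\mu_0.
\]
In both cases $\varphi\geq c\,dy$. When $\mu<\mu_0$ we have $\G(\Psi/h)=\frac{\mu}{\mu_0}\Psi/h$. Hence the series converges, $\varphi_{ac}\leq C/h$, and by iteration
\begin{equation}\label{eq:subcrit}
0\leq g\leq C/h\ \text{ and }\ g\leq\G g\quad\Longrightarrow\quad g=0.
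\end{equation}

The initial datum is a nonnegative, nonzero, continuous map $u_0:\R\to M^1(\Ob)$ that vanishes outside an interval $[-R,R]$. The reaction term is a continuous quadratic polynomial on $M^1(\Ob)$. Duhamel's formula therefore gives a unique bounded local solution with values in this space, which is nonnegative and classical for $t>0$. The total density
\[
\rho(t,x)=\|u(t,x)\|
\]
satisfies $\rho_t\leq\rho_{xx}+\rho(a(0)-k_0\rho)$. Thus $\rho$ is bounded by a constant $\bar\rho$, the solution is global, and it is uniformly H\"older continuous from $[1,\infty)\times\R$ to $M^1(\Ob)$. If $u_0$ is a continuous function of $(x,y)$, then $u$ is a continuous function of $(t,x,y)$.

\subsection{Main results}

Let $\bar u_0=\int_\R u_0(x)dx$ and
\[
N(t)=\frac{\|e^{tA}\bar u_0\|}{\|\bar u_0\|},\qquad
X(t)=c^*t-\frac{3}{2\lambda}\ln(1+t)+\frac1\lambda\ln N(t).
\]
Thus $e^{\lambda^2t}N(t)$ is the growth factor of the population without competition. We will see that $\ln N(t)=O(\ln t)$.

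\begin{thm}[Position of the front]\label{thm:position}
Let Assumption \ref{hyp:gen} hold. There are $c,C>0$ such that, for all $t\geq1$,
\begin{align*}
\rho(t,x)&\geq c&&\text{if }|x|\leq X(t),\\
\rho(t,x)&\leq C\big(1+|x|-X(t)\big)e^{-\lambda(|x|-X(t))}&&\text{if }|x|\geq X(t).
\end{align*}
In particular, the solution spreads at speed $c^*$.
\end{thm}

The delay becomes explicit once the shape of $a$ near its maximum is known.

\begin{assumption}[Power-like maximum, continuous data]\label{hyp:power}
Assumption \ref{hyp:gen} holds, $a(0)-a(y)\asymp|y|^p$ on $\Ob$ for some $p>0$, and $u_0\in C_c(\R\times\Ob)$.
\end{assumption}

Under this assumption, $\mu_0>0$ if and only if $n>p$.

\begin{thm}[Phase transition for the delay]\label{thm:delay}
Let Assumption \ref{hyp:power} hold. As $t\to\infty$,
\[
\lambda\big(c^*t-X(t)\big)=O(1)+
\begin{cases}
\frac32\ln t&\text{if }\mu>\mu_0,\text{ or if }\mu=\mu_0\text{ and }n>2p,\\[2pt]
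\frac32\ln t+\ln\ln t&\text{if }\mu=\mu_0\text{ and }n=2p,\\[2pt]
\big(\frac72-\frac np\big)\ln t&\text{if }\mu=\mu_0\text{ and }p<n<2p,\\[2pt]
\big(\frac32+\frac np\big)\ln t&\text{if }\mu<\mu_0.
\end{cases}
\]
\end{thm}

Next we describe the traits inside the front. For $\mu<\mu_0$ we use the frame
\[
X^*(t)=c^*t-\frac{3}{2\lambda}\ln(1+t)+\frac1\lambda\ln\frac{H(t)}{|\Omega|},\qquad H(t)=\int_\Omega e^{-th_0(y)}dy,
\]
which differs from $X(t)$ by a bounded amount. In a frame moving at speed $c^*$, equation \eqref{eq:evol} reads
\begin{equation}\label{eq:moving}
U_t-c^*U_x-U_{xx}=\mu(M\star U-U)+U(a-K\star U).
\end{equation}

\begin{thm}[Concentration in the front]\label{thm:conc}
Let Assumption \ref{hyp:power} hold.
\begin{enumerate}
\item[(i)] If $\mu\geq\mu_0$, no concentration occurs. For $t\geq1$, $x\in\R$ and $y\in\Ob$,
\[
u(t,X(t)+x,y)\leq C(1+x^+)e^{-\lambda x}\varphi(y),\qquad\text{with }\varphi\in L^1(\Omega).
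\]
\item[(ii)] If $\mu<\mu_0$, there is $x_\infty\in\R$ with the following property. Every sequence $t_k\to\infty$ has a subsequence along which $u(t_k+t,X^*(t_k+t)+x_\infty+x,\cdot)$ converges weakly, locally uniformly in $(t,x)\in\R^2$. Every such limit solves \eqref{eq:moving} and has the form
\[
U(t,x)=s(t,x)\delta_0+b(t,x,y)dy,\qquad \inf_{t\in\R}s(t,x)>0\ \text{ for all }x\in\R.
\]
Moreover,
\begin{equation}\label{eq:tail}
\lim_{x\to+\infty}\ \sup_{t\in\R}\big\|x^{-1}e^{\lambda x}U(t,x)-\varphi\big\|=0.
\end{equation}
\end{enumerate}
\end{thm}

Since $x_\infty$ does not depend on the sequence, \eqref{eq:tail} locates the leading edge up to $o(1)$ for every kernel $K$. To obtain convergence of the whole front, we need some structure. For $n>p$, set
\[
\mu_1=\frac{k_0^2}{32\,k_\infty^2\,m_\infty}\Big(\int_\Omega\frac{dy}{a(0)-a(y)}\Big)^{-1}\in(0,\mu_0).
\]

\begin{assumption}[Structure of the competition]\label{hyp:K}
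Assumption \ref{hyp:power} holds with $n>p$, and one of the following conditions is met:
\begin{enumerate}
\item[(a)] $K(y,z)=K(z,y)$ for all $y,z$, and $\mu\leq\mu_1$;
\item[(b)] $K(0,z)\leq K(y,z)$ for all $y,z$, and $\mu\leq\mu_1$;
\item[(c)] $K(y,z)$ does not depend on $y$, and $\mu<\mu_0$.
\end{enumerate}
\end{assumption}

The condition on $K$ in (b) is the one used in \cite{Gri} to obtain singular stationary states.

\begin{thm}[Convergence to a singular traveling wave]\label{thm:conv}
Let Assumption \ref{hyp:K} hold. Equation \eqref{eq:moving} has a bounded stationary solution
\[
U(x)=s(x)\delta_0+b(x,y)dy,\qquad s>0\text{ on }\R,
\]
which does not depend on $u_0$, such that for all $\chi\in C(\Ob)$ and $x_1\in\R$,
\[
\lim_{t\to\infty}\ \sup_{x\geq x_1}\Big|\int_\Omega\chi(y)\,u(t,X^*(t)+x_\infty+x,y)dy-\int_{\Ob}\chi(y)\,U(x,dy)\Big|=0.
\]
It satisfies \eqref{eq:tail} and $\liminf_{x\to-\infty}\inf_{y\neq0}b(x,y)>0$. Hence $(c^*,U)$ is a traveling wave in the sense of \cite{Gri}.
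\end{thm}

If $a$ is $C^2$ with a nondegenerate Hessian at $0$, then $H(t)\sim Ct^{-n/2}$. The wave is then located at $c^*t-\frac{n+3}{c^*}\ln t+\mathrm{const}+o(1)$.

\begin{rem}[What is not proved]
Outside Assumption \ref{hyp:K}, we do not know whether the limits in Theorem \ref{thm:conc} are stationary. We do not classify the traveling waves of \eqref{eq:evol}, and we make no claim of convergence far behind the front.
\end{rem}

Sections \ref{sec:trait} and \ref{sec:heat} contain the linear estimates, in trait and in space respectively. Theorems \ref{thm:position} and \ref{thm:delay} are proved in Section \ref{sec:position}, Theorem \ref{thm:conc} in Section \ref{sec:conc}, and Theorem \ref{thm:conv} in Section \ref{sec:conv}.

\section{On the linear problem in trait}\label{sec:trait}

Let $f(t)=e^{tA}1$ and $N_1(t)=\int_\Omega f(t,y)dy$.

\begin{lem}[Polynomial bounds]\label{lem:poly}
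Let Assumption \ref{hyp:gen} hold. For every measure $\nu\geq0$ we have $e^A\nu\geq c\|\nu\|dy$ and
\[
c(1+t)^{-C}\|\nu\|\leq\|e^{tA}\nu\|\leq C(1+t)\|\nu\|\qquad(t\geq0).
\]
\end{lem}

\begin{proof}
We have $e^{tA}\nu\geq e^{-t\max h}(\nu+t\mu M\star\nu)$. This gives the first claim, and the lower bound for $t\leq1$. For $t\geq1$ it is then enough to bound $N_1$ from below. If $\mu>\mu_0$, then $\varphi\asymp1$ and so $f\asymp1$. Otherwise $N_1\geq H\geq c(1+t)^{-C}$, because $h_0$ is H\"older continuous and $h_0(0)=0$. For the upper bound, write
\[
e^{tA}\nu=e^{-th}\nu+\int_0^te^{(t-s)A}\mu M\star(e^{-sh}\nu)ds
\]
and use $M\star(e^{-sh}\nu)\leq C\|\nu\|\varphi$ together with $e^{tA}\varphi=\varphi$.
\end{proof}

When $M$ has rank one, $N_1$ solves a scalar renewal equation, and the rates below are those familiar from renewal theory (see \cite{Eri} for the critical case). We give a direct proof for general $M$.

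\begin{prop}[Decay rates]\label{prop:rates}
Let Assumption \ref{hyp:power} hold and set $\alpha=n/p$. Then $N\asymp N_1$ and, for $t\geq2$,
\[
N_1(t)\asymp
\begin{cases}
1&\text{if }\mu>\mu_0,\text{ or if }\mu=\mu_0\text{ and }\alpha>2,\\
1/\ln t&\text{if }\mu=\mu_0\text{ and }\alpha=2,\\
t^{\alpha-2}&\text{if }\mu=\mu_0\text{ and }1<\alpha<2,\\
t^{-\alpha}\asymp H(t)&\text{if }\mu<\mu_0.
\end{cases}
\]
Moreover, for all $t\geq0$,
\begin{equation}\label{eq:fbound}
f\leq CN_1(t)\varphi\quad\text{if }\mu\geq\mu_0,\qquad
f\leq C\min\Big(1,\ e^{-th/2}+\frac{H(t)}{h}\Big)\quad\text{if }\mu<\mu_0.
\end{equation}
\end{prop}

\begin{proof}
Since $\bar u_0\leq C$ and $e^A\bar u_0\geq c$, we have $N\asymp N_1$. If $\mu>\mu_0$, then $f\asymp\varphi\asymp1$ and we are done. Let $\mu\leq\mu_0$, so that $h=h_0$, $\alpha>1$ and $H(t)\asymp(1+t)^{-\alpha}$. We have
\begin{equation}\label{eq:duhamel}
f(t)=e^{-th}+\int_0^te^{-\theta h}j(t-\theta)d\theta,\qquad j(t,y):=\mu M\star f(t)(y)\asymp N_1(t).
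\end{equation}

\step{1}{The case $\mu<\mu_0$.}
Let $t_0\geq1$ and $\delta\in(0,1)$. Let $\Theta$ be the supremum of $(t_0+t)^\alpha j(t,y)/\Psi(y)$ over $t\leq T$ and $y\in\Ob$. Apply $\mu M\star$ to \eqref{eq:duhamel}. As $\mu M\star(\Psi/h)=\frac{\mu}{\mu_0}\Psi$, the part $\theta\leq\delta(t_0+t)$ of the integral contributes at most $\Theta\frac{\mu}{\mu_0}(1-\delta)^{-\alpha}(t_0+t)^{-\alpha}\Psi$. The other part contributes at most $C\Theta H(\delta(t_0+t))\int_0^\infty(t_0+s)^{-\alpha}ds$. Therefore
\[
\Theta\leq Ct_0^\alpha+\Big(\frac{\mu}{\mu_0}(1-\delta)^{-\alpha}+C\delta^{-\alpha}t_0^{1-\alpha}\Big)\Theta.
\]
Choosing $\delta$ small and then $t_0$ large, we bound $\Theta$ independently of $T$. Hence $H\leq N_1\leq CH$. Since $H$ is integrable, \eqref{eq:duhamel} gives $f\leq C$. Splitting its integral at $t/2$ gives the rest of \eqref{eq:fbound}.

\step{2}{For $\mu=\mu_0$, the function $N_1$ is comparable to a nonincreasing function.}
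Let $\check M(y,z)=M(z,y)$. Let $\Psi^*$ and $f^*$ be defined like $\Psi$ and $f$, with $\check M$ in place of $M$, and put $\psi=\Psi^*/h$. Computing $\int\psi\,M\star\varphi$ in two ways shows that the two Krein-Rutman eigenvalues agree. So $\mu\check M\star\psi=h\psi$, and
\begin{equation}\label{eq:conserved}
\int_\Omega\psi f(t)\,dy=\int_\Omega\psi\,dy.
\end{equation}
The relative entropy $Q(t)=\int(\psi/\varphi)f^2\asymp\int f^2$ (see \cite{MMP}) is nonincreasing. Indeed, with $g=f/\varphi$,
\[
Q'=-\mu\iint\psi(y)M(y,z)\varphi(z)\big(g(y)-g(z)\big)^2dy\,dz.
\]
By duality $\int f^*=N_1$. Hence \eqref{eq:duhamel} and its analogue for $f^*$ show that $f^*\asymp f$. It follows that $N_1(2t)=\int f(t)f^*(t)\asymp Q(t)$. In particular, $N_1(t)\leq CN_1(s)$ for $s\leq t$.

\step{3}{Conclusion for $\mu=\mu_0$.}
Let $t\geq1$ and $I(t)=\int_\Omega(h+1/t)^{-2}dy$. By Step 2 and \eqref{eq:duhamel}, $f(t)\geq cN_1(t)/(h+1/t)$. Then \eqref{eq:conserved} gives $N_1(t)I(t)\leq C$.

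For the converse, let $\mathcal N(t)=1+\int_0^tN_1$. By \eqref{eq:duhamel}, $f(t)\leq C\mathcal N(t)$ on $\Omega$ and $f(t)\geq c\,\mathcal N(t)$ on $\{h\leq1/t\}$. Also $\int_{\{h\leq\epsilon\}}\psi\asymp\epsilon^{\alpha-1}$ for $\epsilon\leq1$. So for a small fixed $\delta>0$,
\[
\int_{\{h\leq\delta/t\}}\psi f\leq C\delta^{\alpha-1}\int_{\{h\leq1/t\}}\psi f\leq\frac12\int_\Omega\psi.
\]
Now \eqref{eq:conserved} and the Cauchy-Schwarz inequality on $\{h>\delta/t\}$ give $Q(t)I(t)\geq c$. Thus $N_1\asymp1/I$, which yields the three critical rates. These rates imply $\mathcal N(t)\leq CtN_1(t)$ and $N_1(t/2)\leq CN_1(t)$. Hence
\[
f(t)\leq Ce^{-th/2}\mathcal N(t)+CN_1(t/2)/h\leq CN_1(t)/h.
\]
This is \eqref{eq:fbound} for $t\geq1$, and the bound is obvious for $t\leq1$.
\end{proof}

\section{On the heat equation with a moving absorbing region}\label{sec:heat}

In this section $\sigma$ is a $C^1$ function on $[0,\infty)$ such that
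\begin{equation}\label{eq:sigma}
\sigma(0)=0,\qquad|\sigma'|\leq\Lambda,\qquad|\sigma(t)-\sigma(s)|\leq F(|t-s|),\qquad F(s):=\Lambda\ln(2+s).
\end{equation}
For a bounded continuous potential $V\geq0$ we consider
\begin{equation}\label{eq:heat}
v_t=v_{\xi\xi}-V(t,\xi)v.
\end{equation}
Its fundamental solution $P_V(t,\xi;s,\zeta)$ is nonincreasing in $V$. It lies between $e^{-(t-s)\sup V}G_{t-s}(\xi-\zeta)$ and $G_{t-s}(\xi-\zeta)$. We will use the following two conditions, where $\kappa,C_0>0$ and $D\geq1$:
\begin{gather}
V(s,\xi)\geq\kappa\quad\text{if }s\geq D\text{ and }-c^*s\leq\xi\leq\sigma(s)-D,\label{eq:Vlow}\\
V(s,\xi)\leq V^\sharp(s,\xi):=C_0e^{-\lambda(\xi-\sigma(s))^+/2}.\label{eq:Vup}
\end{gather}
The next three lemmas are versions of the ballot estimates behind \cite{Bra,HNRR,NRR}, and cutting the time interval in three is a standard device for such estimates. We include proofs because we need general curves $\sigma$ and the dependence on $D$.

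\begin{lem}[Upper bound]\label{lem:upper}
Suppose that \eqref{eq:Vlow} holds for $s\leq t$. Then, for all $x,\zeta\in\R$,
\[
\int_\R P_V(t,\xi;0,\zeta)d\xi\leq C\frac{D+|\zeta|}{t^{1/2}},\qquad
P_V(t,\sigma(t)+x;0,\zeta)\leq C\frac{(D+|\zeta|)(D+|x|)}{t^{3/2}},
\]
where $C$ depends only on $\kappa$, $\Lambda$ and $\lambda$.
\end{lem}

\begin{proof}
We first treat a model situation.

\step{1}{Absorption in a strip.}
Assume only that $V(s,\xi)\geq\kappa$ when $|\xi+F(s)|\leq1$ and $s_0\leq s\leq s_1$. Let $v(s,\xi)=P_V(s,\xi;0,\zeta)$ and $Z(s)=\int v\,d\xi$. We claim that
\begin{equation}\label{eq:strip}
\Theta(s):=\sup_{s'\leq s}\sqrt{s'}Z(s')\leq C(1+|\zeta|+\sqrt{s_0})\qquad(s\leq s_1).
\end{equation}
Let $\phi$ be the even $C^1$ solution of
\begin{equation}\label{eq:phi}
\phi''=\kappa\mathbf 1_{[-1,1]}\phi,\qquad\phi(0)=1.
\end{equation}
Then $\phi\asymp1+|\xi|$ and $\phi'$ is bounded. Put $J(s)=\int\phi(\xi+F(s))v\,d\xi$. The Gaussian bound gives $J\leq C(1+|\zeta|+\sqrt{s_0})$ for $s\leq s_0$. For $s_0\leq s\leq s_1$ we have $J'\leq CF'Z$.

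Next, $v(s,\cdot)\leq Z(s/2)/\sqrt{2\pi s}$. Separating the region $|\xi+F(s)|\leq\sqrt s/2$ from its complement, we find
\[
Z(s)\leq\frac{Z(s/2)}{\sqrt{2\pi}}+\frac{CJ(s)}{\sqrt s},\qquad\text{so that}\qquad\Theta(s)\leq\frac{\Theta(s)}{\sqrt\pi}+C\sup_{[0,s]}J.
\]
Therefore $\Theta(s)\leq C(1+|\zeta|+\sqrt{s_0})+C\int_0^s\Theta(\theta)\theta^{-1/2}(2+\theta)^{-1}d\theta$. Gronwall's lemma gives \eqref{eq:strip}.

\step{2}{Conclusion.}
Choose $s_0=CD\geq D$ such that $2F(s)+D+2\leq\lambda s$ for $s\geq s_0$. For such $s$, the strip $|\xi+F(s)+D+1|\leq1$ lies in the region of \eqref{eq:Vlow}. After a translation, \eqref{eq:strip} gives the first estimate.

If $t\leq3s_0$, the second estimate follows from $P_V\leq t^{-1/2}$. Let $t\geq3s_0$ and $s\leq t/3$. At time $t-s$, the strip $|\xi-\sigma(t)+F(s)+D+1|\leq1$ lies in the region of \eqref{eq:Vlow}. Step 1, applied to the time-reversed potential, gives
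\[
\int_\R P_V(t,\sigma(t)+x;2t/3,\xi)d\xi\leq C(D+|x|)t^{-1/2}.
\]
Finally use the Chapman-Kolmogorov identity at times $t/3$ and $2t/3$, and bound the middle kernel by $Ct^{-1/2}$.
\end{proof}

\begin{lem}[Sharp asymptotics]\label{lem:sharp}
Let $V$ satisfy \eqref{eq:Vlow} and \eqref{eq:Vup} for all times. Let $v\geq0$ solve \eqref{eq:heat} with a bounded, compactly supported initial datum.
\begin{enumerate}
\item[(i)] There is $\beta>0$ such that, for $t\geq0$ and $\xi=\sigma(t)+x$,
\[
v(t,\xi)\leq C\frac{(1+x^+)e^{-\beta x^-}}{(1+t)^{3/2}},\qquad (V^\sharp v)(t,\xi)\leq C\frac{e^{-\beta|x|}}{(1+t)^{3/2}}.
\]
As $t\to\infty$, $\int\xi^-v\,d\xi\to0$ and $\int\xi v\,d\xi$ has a finite limit.
\item[(ii)] There is $C$ such that, for each fixed $x\geq1$ and as $t\to\infty$,
\[
\Big|2\sqrt\pi\,t^{3/2}\,\tilde v(t,\sigma(t)+x)-x\int_\R\xi\,\tilde v(\sqrt t,\xi)d\xi\Big|\leq Cx^{3/4}+o(1).
\]
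This holds uniformly over all functions $0\leq\tilde v\leq v$ that solve \eqref{eq:heat} on $[\sqrt t,t]\times\R$ with some potential $0\leq\tilde V\leq V^\sharp$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $0<\beta\leq\lambda/4$ with $\beta\Lambda+\beta^2\leq\kappa/2$. The Gaussian bound gives $v\leq C_\theta e^{\theta\xi+\theta^2t}$ for every $\theta\geq0$. With $\theta=0$ and $\theta=\beta$, this proves the first estimate on bounded time intervals. With $\theta=\lambda$, it gives $v\leq Ce^{\beta\xi-\lambda^2t/2}$ for $\xi\leq-c^*t$, which proves the estimate there. Lemma \ref{lem:upper} proves it for $x\geq-D$. In the remaining region $-c^*t\leq\xi\leq\sigma(t)-D$, the function $Ct^{-3/2}e^{\beta(\xi-\sigma(t))}$ is a supersolution for large $t$, and we conclude by comparison.

The second estimate and the limit of $\int\xi^-v$ follow from the first estimate. Finally $\frac{d}{dt}\int\xi v=-\int\xi Vv=O(t^{-3/2}\ln t)$ is integrable at infinity.

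(ii) Write $\tau=\sqrt t$, $\theta=t-s$ and $z=\xi-\sigma(t)$, and let
\[
\Gamma(s,\xi)=G_\theta(z-x)-G_\theta(z+x)=\operatorname{sgn}(z)\,G_\theta(|z|-x)\big(1-e^{-x|z|/\theta}\big).
\]
Then
\begin{equation}\label{eq:Gamma}
|\Gamma|\leq\min(\theta^{-1/2},x|z|\theta^{-3/2}),\qquad
\big|2\sqrt\pi\,\theta^{3/2}\Gamma-xz\big|\leq x|z|\frac{z^2+x^2}{\theta}.
\end{equation}
By Duhamel's formula,
\[
\tilde v(t,\sigma(t)+x)-\tilde v(t,\sigma(t)-x)=\int_\R(\Gamma\tilde v)(\tau,\xi)d\xi-\int_\tau^t\!\!\int_\R\Gamma\,\tilde V\tilde v\,d\xi\,ds.
\]
By (i), the second term on the left is at most $Ct^{-3/2}$. Since $|z|\leq|\xi-\sigma(s)|+F(\theta)$, we also have
\[
\int_\R|\Gamma|\tilde V\tilde v\,d\xi\leq Cs^{-3/2}\min\big(\theta^{-1/2},x\theta^{-3/2}\ln(2+\theta)\big).
\]
The integral of this over $[\tau,t/2]$ is $o(t^{-3/2})$. Splitting at $\theta=x$, its integral over $[t/2,t]$ is at most $Cx^{3/4}t^{-3/2}$.

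It remains to treat the term at time $\tau$. The Gaussian bound gives $\int|z|^kv(\tau,\xi)d\xi\leq Ct^{k/4}$ for $k=1,3$. Hence, by \eqref{eq:Gamma},
\[
2\sqrt\pi\,t^{3/2}\int_\R(\Gamma\tilde v)(\tau,\xi)d\xi=x\int_\R(\xi-\sigma(t))\tilde v(\tau,\xi)d\xi+o(1).
\]
Finally, $\sigma(t)\int v(\tau,\xi)d\xi\to0$ by Lemma \ref{lem:upper}.
\end{proof}

\begin{lem}[Lower bound]\label{lem:lower}
There are $\zeta_0,x_0\geq1$ such that the solution $v^\sharp$ of \eqref{eq:heat} with potential $V^\sharp$ and initial datum $\mathbf 1_{[\zeta_0,\zeta_0+1]}$ satisfies
\[
\lim_{t\to\infty}\int_\R\xi v^\sharp\,d\xi>0,\qquad v^\sharp(t,\sigma(t)+x_0)\geq ct^{-3/2}\quad(t\geq1).
\]
\end{lem}

\begin{proof}
Let $\zeta_0\geq2$ and $Z(s)=\int v^\sharp d\xi$. By Lemma \ref{lem:upper}, $Z(s)\leq\min(1,C\zeta_0s^{-1/2})$ with $C$ independent of $\zeta_0$. Choose $\Lambda_1$ so large that $\xi V^\sharp(s,\xi)\leq C(2+s)^{-2}$ for $\xi\geq\Lambda_1\ln(2+s)$. Then
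\[
\frac{d}{ds}\int\xi v^\sharp d\xi=-\int\xi V^\sharp v^\sharp d\xi\geq\Lambda_1\ln(2+s)Z'(s)-C(2+s)^{-2}.
\]
Integrating by parts gives $\lim\int\xi v^\sharp\geq\zeta_0-C\ln\zeta_0$. We fix $\zeta_0$ so that this is positive. Lemma \ref{lem:sharp}(ii), with $x=x_0$ large, gives the second claim for large $t$. For bounded $t\geq1$ it holds by positivity.
\end{proof}

\section{Position of the front}\label{sec:position}

\subsection{Persistence of the total density}

Integrating \eqref{eq:evol} in $y$ shows that $\rho_t=\rho_{xx}+g\rho$ with a bounded coefficient $g$. The same observation is made for waves in \cite{Gri}. Thus $\rho>0$ for $t>0$, and the parabolic Harnack inequality \cite{AS} applies. For each $L>0$, it provides $C_L$ such that
\begin{equation}\label{eq:harnack}
\rho(t,x)\leq C_L\,\rho(t+1,x')\qquad(t\geq1,\ |x-x'|\leq2L).
\end{equation}

\begin{lem}[Growth from small densities]\label{lem:persist}
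Let Assumption \ref{hyp:gen} hold. For all $x\in\R$, $s\geq1$ and $t\geq s+2$,
\[
\rho(t,x)\geq c\min\big(1,e^{\lambda^2(t-s)/2}\rho(s,x)\big).
\]
\end{lem}

\begin{proof}
Fix $L$ with $(\pi/2L)^2=\lambda^2/8$. Consider the measure
\[
\nu(t)=\frac{\pi}{4L}\int_{-L}^L\cos\Big(\frac{\pi x'}{2L}\Big)u(t,x+x')dx'
\]
and its mass $r(t)$. Integration by parts in $x'$ produces nonnegative boundary terms. Hence $r'\geq-Cr$ at all times. Moreover $\nu'\geq(A+\frac34\lambda^2)\nu$ whenever $k_\infty\rho(t,\cdot)\leq\lambda^2/8$ on $[x-L,x+L]$. By \eqref{eq:harnack}, this is the case if $t\geq1$ and $r(t+1)\leq\delta:=\lambda^2/(8k_\infty C_L)$.

Suppose that $r\leq\delta$ on $[t_1,t_2]$, with $t_1\geq1$. We use $r'\geq-Cr$ on the last unit of time, and the inequality for $\nu$ together with Lemma \ref{lem:poly} before it. This gives $r(t_2)\geq ce^{\lambda^2(t_2-t_1)/2}r(t_1)$. By considering the last time at which $r\geq\delta$, if there is one, we obtain
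\[
r(t_2)\geq c\min\big(1,e^{\lambda^2(t_2-t_1)/2}r(t_1)\big)\qquad\text{for all }1\leq t_1\leq t_2.
\]
Take $t_1=s+1$ and $t_2=t-1$, and apply \eqref{eq:harnack} twice.
\end{proof}

\subsection{Proof of Theorems \ref{thm:position} and \ref{thm:delay}}

Let $\sigma(t)=X(t)-c^*t$. Lemma \ref{lem:poly} and the bound $|N'|\leq CN$ show that $\sigma$ satisfies \eqref{eq:sigma}. The only other property of $\sigma$ that we use is
\begin{equation}\label{eq:sigmaN}
e^{\lambda\sigma(t)}\asymp N(t)(1+t)^{-3/2}.
\end{equation}
Set $w(t,\xi)=e^{\lambda\xi}u(t,c^*t+\xi)$ and $\tilde\rho(t,\xi)=\rho(t,c^*t+\xi)$. Then
\begin{equation}\label{eq:w}
w_t=w_{\xi\xi}+Aw-Vw,\qquad V=e^{-\lambda\xi}K\star w,
\end{equation}
and $k_0\tilde\rho\leq V\leq k_\infty\tilde\rho$. Regard $V$ as given. Since $A-V+C$ is a positive operator for large $C$, nonnegative solutions of this linear equation decrease when $V$ increases. A potential that does not depend on $y$ commutes with $A$. Therefore
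\begin{equation}\label{eq:sandwich}
\int P_{k_\infty\tilde\rho}(t,\xi;0,\zeta)\,e^{tA}w(0,\zeta)d\zeta\leq w(t,\xi)\leq\int P_{k_0\tilde\rho}(t,\xi;0,\zeta)\,e^{tA}w(0,\zeta)d\zeta.
\end{equation}
We take masses and use \eqref{eq:sigmaN}. With $\xi=\sigma(t)+x$, this gives
\begin{equation}\label{eq:mass}
c\inf_{|\zeta|\leq R}P_{k_\infty\tilde\rho}(t,\xi;0,\zeta)\leq\frac{e^{\lambda x}\rho(t,X(t)+x)}{(1+t)^{3/2}}\leq C\sup_{|\zeta|\leq R}P_{k_0\tilde\rho}(t,\xi;0,\zeta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:position}]
By reflection it is enough to treat $x\geq0$. For $T\geq2$, let $D=D(T)$ be the smallest number in $[1,\infty)$ such that
\begin{equation}\label{eq:defD}
\rho(t,X(t)+x)\leq\bar\rho\,e^{-\lambda(x-D)^+/2}\qquad(0\leq t\leq T,\ x\in\R).
\end{equation}
It is finite by the Gaussian bound. We will bound it independently of $T$. Constants in this proof depend neither on $T$ nor on $D$.

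\step{1}{The upper bound \eqref{eq:defD} forces a lower bound.}
Take $C_0=k_\infty\bar\rho$ in \eqref{eq:Vup}, and let $D'=D+\Lambda$. By \eqref{eq:defD}, $k_\infty\tilde\rho(t+1,\xi+D')\leq V^\sharp(t,\xi)$ for $0\leq t\leq T-1$. For $|\zeta|\leq R$ and $\xi\in[\zeta_0,\zeta_0+1]$, the Gaussian lower bound gives $P_{k_\infty\tilde\rho}(1,\xi+D';0,\zeta)\geq e^{-CD^2}$. By comparison,
\[
P_{k_\infty\tilde\rho}(t+1,\xi+D';0,\zeta)\geq e^{-CD^2}v^\sharp(t,\xi)\qquad(0\leq t\leq T-1,\ \xi\in\R).
\]
Let $Y(s)=c^*s+\sigma(s-1)+x_0+D'$, so that $0\leq Y(s)-X(s)\leq CD$. Lemma \ref{lem:lower} and \eqref{eq:mass} give $\rho(s,Y(s))\geq e^{-CD^2}$ for $2\leq s\leq T$. The Gaussian lower bound also gives $\rho(2,x)\geq e^{-CD^2}$ for $0\leq x\leq Y(2)$.

Now let $2\leq s\leq T$ and $0\leq x\leq X(s)$. Since $Y$ is continuous, there is $s'\in[2,s]$ with $\rho(s',x)\geq e^{-CD^2}$. By Lemma \ref{lem:persist}, $\rho(t,x)\geq c$ for $t\geq s+CD^2$. As $X$ is Lipschitz continuous, there are constants $c_1$ and $C_1$ such that
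\begin{equation}\label{eq:behind}
\rho(t,x)\geq c_1\qquad\text{if }C_1D^2\leq t\leq T\text{ and }0\leq x\leq X(t)-C_1D^2.
\end{equation}

\step{2}{The lower bound \eqref{eq:behind} improves the upper bound.}
By \eqref{eq:behind}, the potential $k_0\tilde\rho$ satisfies \eqref{eq:Vlow} up to time $T$, with $\kappa=k_0c_1$ and with $C_1D^2$ in place of $D$. Lemma \ref{lem:upper} and \eqref{eq:mass} yield
\begin{equation}\label{eq:ahead}
\rho(t,X(t)+x)\leq CD^4(1+x)e^{-\lambda x}\qquad(1\leq t\leq T,\ x\geq0).
\end{equation}
The same holds for $t\leq1$ by the Gaussian bound. So \eqref{eq:defD} is true with $C+\frac8\lambda\ln D$ in place of $D$. By minimality, $D\leq C+\frac8\lambda\ln D$, and hence $D(T)\leq C$.

Letting $T\to\infty$ in \eqref{eq:ahead} gives the upper bound of the theorem. The lower bound follows from \eqref{eq:behind} and \eqref{eq:harnack} for large $t$, and from the positivity of $\rho$ for bounded $t\geq1$.
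\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}]
Insert the rates of Proposition \ref{prop:rates} in the definition of $X$.
\end{proof}

\section{Concentration in the front}\label{sec:conc}

This section contains the proof of Theorem \ref{thm:conc}. If $\mu<\mu_0$, we take from now on $\sigma(t)=X^*(t)-c^*t$. We have $H\asymp(1+t)^{-\alpha}$ and $|H'(t)|\leq CH(t/2)/(1+t)$. So this function satisfies \eqref{eq:sigma} and \eqref{eq:sigmaN}, and Section \ref{sec:position} applies to it. In addition, $\sigma'(t)\to0$.

By \eqref{eq:defD} and \eqref{eq:behind}, $k_0\tilde\rho$ satisfies \eqref{eq:Vlow} for all times, and $k_\infty\tilde\rho\leq V^\sharp$ once $C_0$ is enlarged. Let $\bar v$ solve \eqref{eq:heat} with potential $k_0\tilde\rho$ and initial datum $\mathbf 1_{[-R,R]}$. Lemma \ref{lem:sharp} applies to every multiple of $\bar v$, and \eqref{eq:sandwich} gives
\begin{equation}\label{eq:product}
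w(t,\xi,y)\leq C\,\bar v(t,\xi)f(t,y).
\end{equation}
Part (i) of the theorem follows from \eqref{eq:product}, Lemma \ref{lem:sharp}(i), \eqref{eq:fbound} and \eqref{eq:sigmaN}. In the rest of the section, $\mu<\mu_0$.

\subsection{The mass near the best trait}

Let $E_t=\{y\in\Ob\,|\,h(y)\leq t^{-1/2}\}$. These sets shrink to $\{0\}$.

\begin{lem}[Amplitude of the emerging Dirac mass]\label{lem:amplitude}
There is $x_\infty\in\R$ such that $W(t,x,y):=e^{\lambda x}u(t,X^*(t)+x_\infty+x,y)$ satisfies
\begin{gather}
\limsup_{t\to\infty}\Big|\int_{E_t}W(t,x,y)dy-x\Big|\leq Cx^{3/4}\qquad(x\geq1+|x_\infty|),\label{eq:inE}\\
W(t,x,y)\leq C(1+x^+)/h(y)\qquad(t\geq1,\ x\in\R,\ y\notin E_t).\label{eq:offE}
\end{gather}
\end{lem}

\begin{proof}
The shift $x_\infty$ is read off from a first moment.

\step{1}{Convergence of the first moment.}
Let $J(s,y)=e^{sh(y)}\int\xi\,w(s,\xi,y)d\xi$. This is a continuous function, and
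\[
\partial_sJ=e^{sh}\int_\R\xi\,(\mu M\star w-Vw)\,d\xi.
\]
By \eqref{eq:product} and Proposition \ref{prop:rates}, $w\leq C\bar v$ and $M\star w\leq CH(s)\bar v$. By Lemma \ref{lem:sharp}(i), $\int|\xi|\bar v\,d\xi$ is bounded. So, as long as $sh(y)\leq1$,
\[
|\partial_sJ|\leq CH(s)+C(1+s)^{-3/2}\ln(2+s).
\]
The right-hand side is integrable, so $\ell=\lim_{s\to\infty}J(s,0)$ exists. Using the continuity of $J(T,\cdot)$ for a large fixed $T$, we also get
\begin{equation}\label{eq:ell}
\lim_{s\to\infty}\ \sup_{\{y\,|\,sh(y)\leq1\}}|J(s,y)-\ell|=0.
\end{equation}

We claim that $\ell>0$. The function $w(\cdot,\cdot,0)$ is positive at time $1$, and it is a supersolution of \eqref{eq:heat} with potential $V^\sharp$. Since $V^\sharp(t+1,\xi+\Lambda)\leq V^\sharp(t,\xi)$, we have $w(t+1,\xi+\Lambda,0)\geq c\,v^\sharp(t,\xi)$. Thus $\int\xi^+w(t,\xi,0)d\xi$ stays away from $0$ by Lemma \ref{lem:lower}. On the other hand $\int\xi^-w(t,\xi,0)d\xi\to0$. This proves the claim.

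Define $x_\infty$ by $e^{\lambda x_\infty}=\ell|\Omega|/(2\sqrt\pi)$. Then
\begin{equation}\label{eq:Ww}
W(t,x,y)=\frac{2\sqrt\pi(1+t)^{3/2}}{\ell H(t)}\,w(t,\sigma(t)+x_\infty+x,y).
\end{equation}
Outside $E_t$ we have $e^{-th/2}\leq e^{-\sqrt t/2}\leq CH(t)$. So \eqref{eq:offE} follows from \eqref{eq:product} and \eqref{eq:fbound}.

\step{2}{Late mutations are negligible in $E_t$.}
Let $\tau=\sqrt t$ and $y\in E_t$. Let $v_y$ solve \eqref{eq:heat} on $[\tau,t]$ with potential $V(\cdot,\cdot,y)$ and $v_y(\tau,\cdot)=e^{\tau h(y)}w(\tau,\cdot,y)$. Then $v_y\leq C\bar v$. Since $M\star w\leq CH\bar v$ and $V\geq k_0\tilde\rho$, comparison gives
\[
0\leq w(t,\xi,y)-e^{-th(y)}v_y(t,\xi)\leq C\bar v(t,\xi)\int_\tau^te^{-(t-s)h(y)}H(s)ds.
\]
Splitting the time integral at $t/2$, we find
\[
\int_{E_t}\int_\tau^te^{-(t-s)h}H(s)\,ds\,dy\leq H(t/2)\Big(\int_\tau^\infty H(s)ds+\int_{E_t}\frac{dy}{h}\Big)=o(H(t)).
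\]
By Lemma \ref{lem:sharp}(ii) and \eqref{eq:ell}, for each $x\geq1$,
\[
\sup_{y\in E_t}\big|2\sqrt\pi\,t^{3/2}v_y(t,\sigma(t)+x)-\ell x\big|\leq Cx^{3/4}+o(1).
\]
Finally $\int_{E_t}e^{-th}dy\sim H(t)$. Inserting these estimates in \eqref{eq:Ww} gives \eqref{eq:inE}.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:conc}(ii)]
Let $U_k(t,x)=u(t_k+t,X^*(t_k)+c^*t+x_\infty+x)$. These functions solve \eqref{eq:moving}. Since $\sigma'\to0$ and $u$ is uniformly continuous, they have the same limits as the sequence in the statement.

\step{1}{Compactness.}
The $U_k$ are uniformly bounded and uniformly H\"older continuous with values in $M^1(\Ob)$. By the Arzel\`a-Ascoli theorem, a subsequence converges weakly, locally uniformly in $(t,x)$, to some $U$. Then $M\star U_k$ and $K\star U_k$ converge locally uniformly in $(t,x,y)$, and we can pass to the limit in Duhamel's formula. The limit $U$ is again bounded and H\"older continuous in total variation. So it is a classical solution of \eqref{eq:moving} on $\R^2$, with values in $M^1(\Ob)$. Put $V=K\star U$. By Section \ref{sec:position},
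\begin{equation}\label{eq:limitbounds}
\|U(t,x)\|\leq C(1+x^+)e^{-\lambda x^+}\ \text{ on }\R^2,\qquad\|U(t,x)\|\geq c\ \text{ for }x\leq-x_\infty.
\end{equation}

\step{2}{The singular and regular parts.}
Fix $y\neq0$. By \eqref{eq:offE} and parabolic estimates, the functions $e^{\lambda x}U_k(\cdot,\cdot,y)$ are precompact for locally uniform convergence. Each limit $B(\cdot,\cdot,y)$ satisfies
\[
B_t-B_{xx}+(h+V)B=\mu e^{\lambda x}M\star U\ \text{ on }\R^2,\qquad0\leq B\leq C(1+x^+)/h.
\]
The difference of two such functions is bounded by $C_ye^{-\theta h(y)}G_\theta*(1+|x|)$ for all $\theta>0$, so it vanishes. Hence the convergence holds for every $y\neq0$ without further extraction.

By \eqref{eq:offE} and dominated convergence, the restriction of $W(t_k+t,x,\cdot)$ to the complement of $E_{t_k+t}$ converges to $B(t,x,\cdot)$ in $L^1(\Omega)$. The rest concentrates at $0$. Therefore
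\[
e^{\lambda x}U=S\delta_0+B\,dy,\qquad|S(t,x)-x|\leq Cx^{3/4}\quad(x\geq1+|x_\infty|),
\]
where we used \eqref{eq:inE}. Evaluating \eqref{eq:moving} on the set $\{0\}$ gives $S_t=S_{xx}-V(t,x,0)S$. The Harnack inequality then shows that $\inf_tS(t,x)>0$ for every $x$. We put $s=e^{-\lambda x}S$ and $b=e^{-\lambda x}B$.

\step{3}{The leading edge.}
Since $h\varphi_{ac}=\mu M\star\varphi$, the function $\Delta=B-S\varphi_{ac}$ satisfies $|\Delta|\leq C(1+x^+)/h$ and
\begin{equation}\label{eq:Delta}
\Delta_t-\Delta_{xx}+(h+V)\Delta=\mu M\star\Delta-\big(V(t,x,y)-V(t,x,0)\big)S\varphi_{ac}.
\end{equation}
The product $VS$ is bounded by \eqref{eq:limitbounds}. Hence, for $y\neq0$,
\[
|\Delta(t,\cdot,y)|\leq\int_0^\infty e^{-\theta h(y)}G_\theta*\big(\mu M\star|\Delta|\big)(t-\theta,\cdot,y)\,d\theta+\frac{C}{h(y)^2}.
\]
Let $g(y)=\limsup_{x\to+\infty}\sup_t|\Delta(t,x,y)|/x$. Then $g\leq C/h$, and Fatou's lemma gives $g\leq\G g$. By \eqref{eq:subcrit}, $g=0$. Since $S/x\to1$ uniformly in $t$, dominated convergence in $y$ gives \eqref{eq:tail}.
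\end{proof}

\section{Convergence to a traveling wave}\label{sec:conv}

\subsection{A contraction principle}

Let $\mu\leq\mu_1$, and set
\[
\eta=\frac{k_0}{k_\infty},\qquad q=\mu m_\infty\int_\Omega\frac{dy}{h}\leq\frac{\eta^2}{32}.
\]
Let $\mathcal C$ be the convex cone of measures $\nu\geq0$ such that $\nu(\Ob\setminus\{0\})\leq q\|\nu\|$.

\begin{prop}[Contraction principle]\label{prop:contraction}
Let $\mu\leq\mu_1$, and let $U_1,U_2$ be nonnegative classical solutions of \eqref{eq:moving}. Assume either that $K$ is symmetric, or that $U_1$ and $U_2$ take their values in $\mathcal C$. Then there is a norm $\|\cdot\|_*$ on $M^1(\Ob)$, equivalent to $\|\cdot\|$, such that $d=e^{\lambda x}\|U_1-U_2\|_*$ satisfies $d_t\leq d_{xx}$ in the viscosity sense.
\end{prop}

\begin{proof}
For a probability measure $\nu$, define an operator on $M^1(\Ob)$ by
\[
T_\nu Z=Z-\frac{(K\star\nu)Z+(K\star Z)\nu}{2k_\infty}.
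\]
Write $\frac12(U_1+U_2)=r\nu$, with $r\geq0$ and $\nu$ a probability measure. In the second case of the proposition, $\nu\in\mathcal C$. The measure $Z=e^{\lambda x}(U_1-U_2)$ solves
\begin{equation}\label{eq:Z}
Z_t=Z_{xx}+AZ+2k_\infty r\,(T_\nu Z-Z).
\end{equation}
In each case we will find an equivalent norm $\Phi$ and a number $\delta\in(0,1)$ such that
\begin{equation}\label{eq:Phi}
\Phi(T_\nu Z)\leq(1-\delta)\Phi(Z),\qquad\Phi(e^{tA}Z)\leq(1+\delta)\Phi(Z)
\end{equation}
for all $Z\in M^1(\Ob)$, all $t\geq0$ and all admissible $\nu$.

In the formula $e^{tA}Z=e^{-th}Z+\int_0^te^{-(t-s)h}\mu M\star e^{sA}Z\,ds$, the integral has norm at most $q\sup_{s\leq t}\|e^{sA}Z\|$. As $q\leq1/2$, it follows that
\begin{equation}\label{eq:close}
\|e^{tA}Z-e^{-th}Z\|\leq2q\|Z\|\qquad(t\geq0).
\end{equation}

\step{1}{Proof of \eqref{eq:Phi} for a symmetric kernel.}
Let $\Phi(Z)=\|Z\|+\eta|Z(\Ob)|$ and $\delta=\eta^2/2$. Write $Z=Z^+-Z^-$ and $z_\pm=\|Z^\pm\|$. We may assume $z_+\geq z_-$. We have $|K\star Z|\leq K\star|Z|-2k_0z_-$. By symmetry, $\int K\star|Z|\,d\nu=\int K\star\nu\,d|Z|$. Hence
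\[
\|T_\nu Z\|\leq\int\Big(1-\frac{K\star\nu}{2k_\infty}\Big)d|Z|+\int\frac{|K\star Z|}{2k_\infty}d\nu\leq\|Z\|-\eta z_-.
\]
By symmetry again, $(T_\nu Z)(\Ob)=\int(1-K\star\nu/k_\infty)dZ$. The integrand lies in $[0,1-\eta]$, so this number has modulus at most $(1-\eta)z_+$. Since $\Phi(Z)=\|Z\|+\eta(z_+-z_-)\leq2z_+$, we obtain
\[
\Phi(T_\nu Z)\leq\Phi(Z)-\eta^2z_+\leq(1-\delta)\Phi(Z).
\]
Multiplication by $e^{-th}$ decreases $\|Z\|$ by $\int(1-e^{-th})d|Z|$, and changes $Z(\Ob)$ by at most this amount. So it does not increase $\Phi$. By \eqref{eq:close}, $\Phi(e^{tA}Z)\leq(1+4q)\Phi(Z)$, and $4q\leq\delta$.

\step{2}{Proof of \eqref{eq:Phi} for $\nu\in\mathcal C$.}
Write $Z=z_0\delta_0+Z'$ with $Z'(\{0\})=0$. Let $\Phi(Z)=\frac\eta2|z_0|+\|Z'\|$ and $\delta=\eta/8$. The atom of $T_{\delta_0}Z$ at $0$ has modulus at most $(1-\eta)|z_0|+\frac12\|Z'\|$. The rest of $T_{\delta_0}Z$ has norm at most $(1-\frac\eta2)\|Z'\|$. Thus $\Phi(T_{\delta_0}Z)\leq(1-2\delta)\Phi(Z)$. It is also clear that $\Phi(e^{-th}Z)\leq\Phi(Z)$.

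Next, $\|T_\nu Z-T_{\delta_0}Z\|\leq\|\nu-\delta_0\|\,\|Z\|\leq2q\|Z\|$. We have $\Phi\leq\|\cdot\|$ and $2q\|Z\|\leq\frac{4q}{\eta}\Phi(Z)\leq\delta\Phi(Z)$. Together with \eqref{eq:close}, this proves \eqref{eq:Phi}.

\step{3}{Conclusion.}
We use the classical renorming of a bounded semigroup, $\|Z\|_*=\sup_{t\geq0}\Phi(e^{tA}Z)$. Then $\|e^{tA}Z\|_*\leq\|Z\|_*$, and by \eqref{eq:Phi},
\[
\|T_\nu Z\|_*\leq(1+\delta)(1-\delta)\Phi(Z)\leq\|Z\|_*.
\]
Let a smooth function $\chi$ touch $d$ from above at a point $(t_0,x_0)$. Choose a linear form $\mathcal L$, of norm at most $1$ for $\|\cdot\|_*$, such that $\mathcal LZ=\|Z\|_*$ at that point. The two contraction properties give $\mathcal L(AZ)\leq0$ and $\mathcal L(T_\nu Z-Z)\leq0$ there. The function $\chi$ also touches $\mathcal LZ$ from above. So \eqref{eq:Z} yields $\chi_t\leq\chi_{xx}$ at $(t_0,x_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

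\begin{proof}
In this proof, a \emph{limit} is any solution given by Theorem \ref{thm:conc}(ii), for any admissible initial datum. We keep the notation $S$, $B$, $\Delta$ and $V$ of the proof of that theorem.

\step{1}{A limit satisfies $U\leq s\varphi$ in case (b), and $U=s\varphi$ in case (c).}
By \eqref{eq:limitbounds}, $V\geq\kappa>0$ for $x\leq-x_\infty$. With $\phi$ as in \eqref{eq:phi}, the function $\omega(x)=\phi(x+x_\infty+1)$ satisfies $-\omega''+V\omega\geq0$ and $\omega\asymp1+|x|$. Let $g(y)=\sup_{t,x}\Delta^+/\omega$, so that $g\leq C/h$.

In both cases $V(t,x,y)\geq V(t,x,0)$. The right-hand side of \eqref{eq:Delta} is therefore at most $\omega\,\mu M\star g$. For fixed $y\neq0$, the function $\Delta-\omega\,\G g$ is thus a subsolution of $v_t=v_{xx}-(h+V)v$ on $\R^2$, with at most linear growth in $x$ uniformly in $t$. Since $h(y)>0$, it is nonpositive. Hence $g\leq\G g$, and $g=0$ by \eqref{eq:subcrit}. In case (c) the same argument applies to $-\Delta$.

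\step{2}{Any two limits $U_1$ and $U_2$ coincide.}
In case (b), the bound $\|\G\nu\|\leq q\|\nu\|$ gives $\|\varphi_{ac}\|\leq q/(1-q)$. So limits take their values in $\mathcal C$, by Step 1. In cases (a) and (b), let $d$ be as in Proposition \ref{prop:contraction}. In case (c), $S_1$ and $S_2$ both solve $S_t=S_{xx}-(K\star\varphi)e^{-\lambda x}S^2$, and we let $d=|S_1-S_2|$.

In all cases $d_t\leq d_{xx}$ on $\R^2$. By \eqref{eq:limitbounds} and \eqref{eq:tail}, the function $\bar d(x)=\sup_td(t,x)$ is locally bounded, tends to $0$ at $-\infty$, and is $o(x)$ at $+\infty$. Apply the maximum principle on $[t_0,\infty)\times[-L_1,L_2]$ and let $t_0\to-\infty$. This gives
\[
d(t,x)\leq\bar d(-L_1)+\frac{x+L_1}{L_1+L_2}\,\bar d(L_2)\qquad(-L_1\leq x\leq L_2).
\]
Letting $L_2\to\infty$ and then $L_1\to\infty$, we find $d=0$. Thus $U_1=U_2$.

\step{3}{Conclusion.}
There is exactly one limit $U$. A translate in time of a limit is a limit, so $U$ does not depend on $t$. By compactness, $u(t,X^*(t)+x_\infty+x,\cdot)$ converges weakly to $U(x)$ as $t\to\infty$, locally uniformly in $x$. The upper bound in Theorem \ref{thm:position} makes the convergence uniform on $[x_1,\infty)$.

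The positivity of $s$ and \eqref{eq:tail} come from Theorem \ref{thm:conc}. Finally, for $y\neq0$ and $x<-x_\infty$, \eqref{eq:limitbounds} shows that $b\geq0$ satisfies $-b_{xx}-c^*b_x+Cb\geq c$, with constants independent of $y$. By comparison on intervals of length $2$, $b$ is bounded below by a positive constant for $x\leq-x_\infty-1$.
\end{proof}

\end{document}
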